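\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of the existence of positive Einstein metrics on
$\HP^{m+1}\sharp\overline{\HP}^{m+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Chi's theorem that
$\HP^{m+1}\sharp\overline{\HP}^{m+1}$ carries a positive Einstein metric of
cohomogeneity one for every $m\geq 2$. The Einstein equations are reduced to one
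scalar equation of second order, and an explicit quadratic polynomial serves as
the only barrier in a shooting argument.
\end{abstract}

\section{Introduction}

A \emph{positive Einstein metric} is a Riemannian metric $g$ with
$\Ric(g)=\Lambda g$ for a constant $\Lambda>0$. It has \emph{cohomogeneity one}
if some group of isometries has hypersurfaces as its generic orbits, and in that
case the Einstein condition is a system of ordinary differential equations. Page
\cite{Pag78} found such a metric on
$\mathbb{CP}^2\sharp\overline{\mathbb{CP}}^2$, and B\'erard-Bergery \cite{BB82}
extended the construction to higher dimensions. Quaternionic analogues were found
numerically by Page and Pope \cite{PP86}. B\"ohm \cite{Boh98} proved that one
exists on $\HP^2\sharp\overline{\HP}^2$, and Chi settled all remaining
dimensions.

\begin{theorem}[{\cite[Theorem 1.1]{Chi24a}}]\label{thm:main}
For every $m\geq2$, the manifold $\HP^{m+1}\sharp\overline{\HP}^{m+1}$ admits a
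positive Einstein metric that is invariant under the cohomogeneity one action of
$Sp(m+1)Sp(1)$ with principal orbit $\mathbb{S}^{4m+3}$.
\end{theorem}

The proof in \cite{Chi24a} applies a counting lemma from \cite{Boh98}. Its main
task is to trap certain solutions in a subset of a three-dimensional phase space
cut out by five polynomial inequalities. Controlling the flow on the boundary of
this set takes long computations, including the sign of a resultant. Chi later
developed this method into an existence criterion for double disk bundles of two
summands type \cite{Chi24b}, with explicit sufficient conditions in
\cite{Chi26}. These results contain Theorem \ref{thm:main} and rest on barrier
sets of the same kind.

The purpose of this article is to prove Theorem \ref{thm:main} without trapping
any solution. We start at the singular orbit $\HP^m$, use $\Lambda\geq0$ as the
shooting parameter, and follow two quantities: the scale $f$ of the base of the
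Hopf fibration, and the ratio $w$ of the scale of the fiber to $f$. A solution is
stopped as soon as $f$ ceases to grow or $(w,w')$ reaches an explicit curve. The
first event happens for large $\Lambda$ and cannot happen for $\Lambda=0$, so for
some $\Lambda>0$ the two events coincide. The curve is chosen so that a
coincidence forces a totally geodesic principal orbit, across which the metric
can be reflected. The required properties of the curve come down to the sign of
one quadratic polynomial on $[0,1]$. We do not treat the other results of
\cite{Chi24a}, which concern a second Einstein metric and the sphere
$\mathbb{S}^8$.

Several ingredients are borrowed. Following the ratio $w$ and reflecting across a
totally geodesic orbit are ideas from \cite{Boh98}. Global barriers were brought
to this problem in \cite{Chi24a}. Our connectedness argument is an instance of
Wa\.zewski's principle \cite{Waz47}. Regarding $(w')^2$ as a function of the
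radius, and comparing it with barriers, is familiar from rotationally symmetric
Ricci solitons and Ricci flows; see \cite{Bry05} and \cite[Section 2]{Bre20}.
What we add is the scalar equation of Proposition \ref{prop:scalar}, the barrier
of Lemma \ref{lem:barrier}, and its use as a stopping condition. The only outside
inputs to the proof are the standard formulas \eqref{eq:ricci}, Schur's lemma and
basic ODE theory.

Section \ref{sec:system} derives the equations. Section \ref{sec:local}
constructs the solutions near the singular orbit. Section \ref{sec:existence}
introduces the barrier and proves Theorem \ref{thm:main}.

\section{Cohomogeneity one system}\label{sec:system}

Throughout, we put
\[
n=4m+3,\qquad N=n-1=4m+2 .
\]
Write the unit round metric on $\mathbb{S}^{n}$ as $g_1+g_2$, the sum of its
vertical and horizontal parts for the Hopf fibration
$\mathbb{S}^3\to\mathbb{S}^n\to\HP^m$. Both parts are invariant under
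$Sp(m+1)Sp(1)$. The Ricci endomorphism of
$g=dt^2+f_1(t)^2g_1+f_2(t)^2g_2$ is diagonal. Its eigenvalues in the normal,
vertical and horizontal directions are
\begin{equation}\label{eq:ricci}
\Ric_0=-3\frac{\ddot f_1}{f_1}-4m\frac{\ddot f_2}{f_2},\qquad
\Ric_i=r_i-\frac{d}{dt}\frac{\dot f_i}{f_i}
-\Big(3\frac{\dot f_1}{f_1}+4m\frac{\dot f_2}{f_2}\Big)\frac{\dot f_i}{f_i}
\quad(i=1,2),
\end{equation}
where $r_1=2/f_1^2+4mf_1^2/f_2^4$ and $r_2=(4m+8)/f_2^2-6f_1^2/f_2^4$; see
\cite{EW00} and \cite[Chapter 9]{Bes87}.

Set $f=f_2$, $w=f_1/f_2$ and $ds=dt/f$, so that
\begin{equation}\label{eq:metric}
g=f^2\big(ds^2+w^2g_1+g_2\big).
\end{equation}
A prime denotes $d/ds$. With $\psi=f'/f$, the formulas \eqref{eq:ricci} become
\begin{align*}
f^2\,\Ric_0&=-3\frac{w''}{w}-n\psi'-3\psi\frac{w'}{w},\\
f^2\,\Ric_1&=-\frac{w''}{w}-2\frac{(w')^2}{w^2}-\psi'-N\psi^2
-(N+3)\psi\frac{w'}{w}+\frac{2}{w^2}+4mw^2,\\
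f^2\,\Ric_2&=-\psi'-N\psi^2-3\psi\frac{w'}{w}+4m+8-6w^2 .
\end{align*}
Define
\[
F(\rho)=\frac2\rho-(4m+8)+(4m+6)\rho
=\frac{2(1-\rho)\big(1-(2m+3)\rho\big)}{\rho}.
\]
The conditions $\Ric_1=\Ric_2$ and $\Ric_0=\Ric_2$ read
\begin{align}
\frac{w''}{w}+2\frac{(w')^2}{w^2}+N\psi\frac{w'}{w}&=F(w^2),\label{eq:w}\\
N(\psi^2-\psi')&=3\frac{w''}{w}+4m+8-6w^2.\label{eq:psi}
\end{align}
This is a regular autonomous system for $(w,w',\psi)$ on $\{w>0\}$. By Schur's
lemma, each solution defines an Einstein metric \eqref{eq:metric}. If $\Lambda$
is its Einstein constant, then $\Ric_2=\Lambda$ gives
\begin{equation}\label{eq:phi}
\frac{(w^3f^N\psi)'}{w^3f^N}=\psi'+N\psi^2+3\psi\frac{w'}{w}=\phi,
\qquad \phi:=4m+8-6w^2-\Lambda f^2 .
\end{equation}

While $w$ is increasing, the system reduces to a single equation. For a function
$z$ of $\rho>0$, define
\[
\cV[z]=F-z_\rho-\frac{2z}{\rho},\qquad
D[z]=\frac{1-z+\rho z_\rho}{\rho^2},
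\]
\[
\cE[z]=2z\big(z_{\rho\rho}+D[z]-6m-6\big)
+\cV[z]\Big(z_\rho+\frac{\cV[z]}{N}\Big).
\]

\begin{proposition}\label{prop:scalar}
Suppose that $w>0$ and $w'>0$ on an interval, and write $(w')^2=z(\rho)$ with
$\rho=w^2$. Then \eqref{eq:w}--\eqref{eq:psi} is equivalent to
\begin{equation}\label{eq:scalar}
N\psi\frac{w'}{w}=\cV[z],\qquad \cE[z]=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\frac{d}{ds}=2ww'\frac{d}{d\rho}$ and $w''/w=z_\rho$. Thus \eqref{eq:w}
says that $v:=N\psi w'/w$ equals $\cV[z]$. Assume this. Differentiate the
definition of $v$ in $s$ and multiply by $w'/w$ to get
\[
2zv_\rho=\frac z\rho N\psi'+v\Big(z_\rho-\frac z\rho\Big).
\]
Since $\frac z\rho N\psi^2=v^2/N$, equation \eqref{eq:psi} is equivalent to
\[
2zv_\rho+\frac z\rho\big(v+3z_\rho+4m+8-6\rho\big)=v\Big(z_\rho+\frac vN\Big).
\]
From $v=\cV[z]$ we obtain
\[
v_\rho=-z_{\rho\rho}-2D[z]+4m+6,\qquad
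v+3z_\rho+4m+8-6\rho=\rho\,\big(2D[z]+4m\big).
\]
Substituting these turns the previous equation into $\cE[z]=0$.
\end{proof}

\section{Local solutions at the singular orbit}\label{sec:local}

The following proposition is a case of the general local theory in
\cite{Boh98,EW00}. We include a direct proof, which covers the dependence on
$\Lambda$ down to $\Lambda=0$.

\begin{proposition}\label{prop:local}
For each $\Lambda\in[0,4m+8]$ there is a solution $(w,\psi)$ of
\eqref{eq:w}--\eqref{eq:psi}, with maximal interval $(0,s_{\max})$, that has the
following properties.
\begin{enumerate}[(a)]
\item The functions $w$ and $\psi$ extend to odd analytic functions near $s=0$,
with $w'(0)=1$ and $4\psi'(0)=4m+8-\Lambda$.
\item With $f=\exp\int_0^s\psi$, the metric \eqref{eq:metric} has Einstein
constant $\Lambda$ and extends smoothly over $\HP^m$ at $s=0$.
\item If $s_0<s_{\max}$, then the solutions for nearby $\Lambda$ exist on
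$[0,s_0]$ and depend continuously on $\Lambda$ in $C^1[0,s_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z=1-\rho k(\rho)$. Then $D[z]=-k_\rho$ and
$\cV[z]=3k+\rho k_\rho-(4m+8)+(4m+6)\rho$. Hence $\cE[z]=0$ takes the form
\[
\rho k_{\rho\rho}+3k_\rho=\Phi(\rho,k,\rho k_\rho),
\]
where $\Phi$ is a rational function that is regular for $\rho k\neq1$. Let $k_0$
range over a compact interval. We solve for $\ell=k_\rho$ by means of
\[
\ell(\rho)=\int_0^1\tau^2\,
\Phi\big(\tau\rho,\,k(\tau\rho),\,\tau\rho\,\ell(\tau\rho)\big)\,d\tau,
\qquad k(\rho)=k_0+\int_0^\rho\ell .
\]
On the complex disk $|\rho|<\delta$, changing $\ell$ by at most $\epsilon$
changes $k$ and $\rho\ell$ by at most $\delta\epsilon$. So for a large $C$ and
then a small $\delta$, the integral defines a contraction on the holomorphic
functions with $|\ell|\leq C$, uniformly in $k_0$. Its fixed point is real on the
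real axis and continuous in $k_0$.

Define $w$ by $w'=\sqrt{z(w^2)}$ and $w(0)=0$, and put
$\psi=w\,\cV[z](w^2)/(Nw')$. These functions are odd and analytic. By Proposition
\ref{prop:scalar}, they solve \eqref{eq:w}--\eqref{eq:psi} for small $s>0$. We
have $N\psi'(0)=3k_0-4m-8$, while letting $s\to0$ in \eqref{eq:phi} gives
$4\psi'(0)=4m+8-\Lambda$. Thus $\Lambda$ is a nonconstant affine function of
$k_0$ and can be used as the parameter. This gives (a). It also gives (c) near
$s=0$, and hence on $[0,s_0]$, because the system is regular for $w>0$.

Finally, $ds^2+w^2g_1+g_2$ is a connection metric on the $\mathbb{R}^4$-bundle
over $\HP^m$ associated with the Hopf fibration. Its fiber metric
$ds^2+w^2g_{\mathbb{S}^3}$ is smooth at the origin because $w$ is odd and
$w'(0)=1$. The conformal factor $f^2$ is even in $s$, so it is smooth as well.
\end{proof}

\section{Existence of the Einstein metric}\label{sec:existence}

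From now on $m\geq2$ and $\mu=2m+2$. Our barrier is the function
\begin{equation}\label{eq:b}
b(\rho)=\frac{(1-\mu\rho)\big(N+n(1-\mu\rho)\big)}{\mu^2}
\quad\text{for }0\leq\rho\leq\frac1\mu,
\qquad b(\rho)=0\quad\text{for }\rho\geq\frac1\mu .
\end{equation}
It is continuous and nonincreasing, it is positive on $[0,1/\mu)$, and
$b(0)=(8m+5)/\mu^2<1$.

\begin{lemma}\label{lem:barrier}
We have $\cV[b]>0$ and $\cE[b]>0$ on $(0,1/\mu)$.
\end{lemma}

\begin{proof}
Write $x=\mu\rho\in(0,1)$, $y=1-x$ and $p=2m-1$. Then
\[
2\big(1-b(0)\big)=\frac{Np}{\mu^2},\qquad
b_\rho=-\frac{N+2ny}{\mu},\qquad b_{\rho\rho}=2n .
\]
Since $b=b(0)+b_\rho(0)\rho+n\rho^2$, we have $D[b]=n+(1-b(0))/\rho^2$. Therefore
\[
2\big(b_{\rho\rho}+D[b]-6m-6\big)=\frac{N(p+3x^2)}{x^2}.
\]
In the same way,
\[
\cV[b]=\frac{2(1-b(0))}{\rho}-3b_\rho(0)-(4m+8)-3N\rho
=\frac N\mu\Big(\frac px+3-p-3x\Big)=\frac{Ny(p+3x)}{\mu x}>0 .
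\]
Inserting these expressions into the definition of $\cE$ gives
\begin{align*}
\frac{\mu^2x^2}{Ny}\,\cE[b]
&=(N+ny)(p+3x^2)-x(p+3x)(N+2ny)+y(p+3x)^2\\
&=y\big[Np+n(p-2px-3x^2)+(p+3x)^2\big]\\
&=y\big[(10m+4)p-8mpx-12mx^2\big].
\end{align*}
The last bracket is strictly decreasing on $[0,1]$, and its value at $x=1$ is
$N(m-2)\geq0$.
\end{proof}

Along the solutions of Proposition \ref{prop:local}, consider
\[
\beta=w'-\sqrt{b(w^2)} .
\]
Note that $\beta(0)>0$, and that $w'>0$ wherever $\beta>0$. Let
$\Lambda\in J:=[0,4m+8)$. Then $\psi'(0)>0$, so there is a largest
$T=T(\Lambda)\in(0,s_{\max}]$ such that
\[
\psi>0\quad\text{and}\quad\beta>0\qquad\text{on }(0,T).
\]

\begin{proposition}\label{prop:exit}
For every $\Lambda\in J$ we have $T<s_{\max}$, and $w^2\leq\frac12$ on $[0,T]$.
In particular, $T$ is finite and at least one of $\psi(T)$ and $\beta(T)$ is
zero.
\end{proposition}

\begin{proof}
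On $(0,T)$ we have $\cV[z]>0$ by \eqref{eq:scalar}, that is,
$(\rho^2z)_\rho<\rho^2F$. Integrating from $\rho=0$ gives
\[
0<z<1-\frac{4m+8}{3}\rho+\frac{2m+3}{2}\rho^2 .
\]
The right-hand side is convex. It equals $1$ at $\rho=0$ and $(1-10m)/24<0$ at
$\rho=\frac12$. Hence $w^2<\frac12$ and $0<w'<1$ on $(0,T)$. Moreover,
$\psi'\leq4m+8$ there by \eqref{eq:phi}. If $T$ is finite, it follows that
$(w,w',\psi)$ stays in a compact subset of $\{w>0\}$ as $s\to T$. The solution
then continues beyond $T$.

Suppose that $T=\infty$. Then $w^2$ increases to a limit
$\rho_\infty\leq\frac12$. Since $w$ is bounded and
$w'>\sqrt{b(\rho_\infty)}$, we must have $b(\rho_\infty)=0$. Thus
$\rho_\infty\geq1/\mu>1/(2m+3)$, and so $F(\rho_\infty)<0$. By \eqref{eq:w} we
have $w''\leq wF(w^2)$, and the right-hand side converges to a negative number.
This contradicts $w'>0$.
\end{proof}

\begin{lemma}\label{lem:cross}
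Let $\Lambda\in J$.
\begin{enumerate}[(a)]
\item If $\psi(T)=0$, then $\psi'(T)<0$ and $\Lambda>0$.
\item If $\beta(T)=0$, then $\beta<0$ immediately after $T$, and either
$w'(T)=0$ or $\psi(T)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $w$ and $f$ increase on $[0,T]$, so the function $\phi$ in
\eqref{eq:phi} is strictly decreasing there. If $\psi(T)=0$, then
$\int_0^Tw^3f^N\phi\,ds=0$. Hence $\psi'(T)=\phi(T)<0$. As $w(T)^2\leq\frac12$,
the inequality $\phi(T)<0$ requires $\Lambda>0$.

(b) Let $\rho_1=w(T)^2$. If $\rho_1\geq1/\mu$, then $w'(T)=0$, and \eqref{eq:w}
gives $w''(T)=w(T)F(\rho_1)<0$. So $\beta\leq w'<0$ immediately after $T$.

If $\rho_1<1/\mu$, then $w'(T)>0$. The function $u=z-b$ is smooth near $\rho_1$,
vanishes at $\rho_1$, and is positive to the left of $\rho_1$. Thus
$u_\rho(\rho_1)\leq0$. If equality held, then $u_{\rho\rho}(\rho_1)\geq0$, and
Lemma \ref{lem:barrier} would give the contradiction
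\[
0=\cE[z]=\cE[b]+2b\,u_{\rho\rho}>0\qquad\text{at }\rho_1 .
\]
Therefore $u_\rho(\rho_1)<0$, and $\beta<0$ immediately after $T$. Moreover,
\eqref{eq:scalar} and Lemma \ref{lem:barrier} give
\[
N\psi\frac{w'}{w}=\cV[z]=\cV[b]-u_\rho>0\qquad\text{at }\rho_1 ,
\]
so $\psi(T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exit}, the sets
\[
\mathcal{A}=\{\Lambda\in J:\beta(T)>0\},\qquad
\mathcal{B}=\{\Lambda\in J:\psi(T)>0\}
\]
are disjoint. Consider the following conditions on $\Lambda\in[0,4m+8]$, where
$\psi/s$ is read as $\psi'(0)$ at $s=0$.
\begin{itemize}
\item[(A)] For some $s_0\in(0,s_{\max})$, we have $\beta>0$ on $[0,s_0]$ and
$\psi(s_0)<0$.
\item[(B)] For some $s_0\in(0,s_{\max})$, we have $\psi/s>0$ on $[0,s_0]$ and
$\beta(s_0)<0$.
\end{itemize}
Both are open conditions, by Proposition \ref{prop:local}(c). For $\Lambda\in J$,
either one forces $T<s_0$. So (A) implies $\Lambda\in\mathcal{A}$, and (B)
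implies $\Lambda\in\mathcal{B}$. The converses follow from Lemma \ref{lem:cross},
with $s_0$ slightly larger than $T$. Hence $\mathcal{A}$ and $\mathcal{B}$ are
open in $J$.

By Lemma \ref{lem:cross}(a), we have $0\in\mathcal{B}$. For $\Lambda=4m+8$, the
odd function $\psi$ satisfies $\psi'(0)=0$. Hence $f=1+O(s^4)$ and
$\phi=-6s^2+O(s^4)$. By \eqref{eq:phi}, it follows that $\psi<0$ for small $s>0$.
Thus (A) holds for $\Lambda=4m+8$ and for all slightly smaller $\Lambda$, so
$\mathcal{A}$ is nonempty.

Since $J$ is connected, some $\Lambda\in J$ lies in neither set. For this value
we have $\psi(T)=\beta(T)=0$, and Lemma \ref{lem:cross} yields
\[
\Lambda>0,\qquad w'(T)=\psi(T)=0 .
\]
The system \eqref{eq:w}--\eqref{eq:psi} is invariant under
$(s,w,\psi)\mapsto(2T-s,w,-\psi)$. By uniqueness, the solution therefore exists
on $(0,2T)$ and satisfies $w(2T-s)=w(s)$ and $f(2T-s)=f(s)$. By Proposition
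\ref{prop:local}(b), the metric \eqref{eq:metric} closes up smoothly at $s=0$,
and hence also at $s=2T$.

We have obtained an $Sp(m+1)Sp(1)$-invariant positive Einstein metric on the
double of the disk bundle $\{s\leq T\}$ over $\HP^m$. This disk bundle is the
complement of an open ball in $\HP^{m+1}$, so its double is
$\HP^{m+1}\sharp\overline{\HP}^{m+1}$.
\end{proof}

We close with an explanation of the choice of $b$, which is not needed for the
proof.

\begin{remark}
Without a barrier, one would stop a solution when $\psi$ or $w'$ vanishes. This
fails at $\Lambda=0$. The Ricci-flat solution converges, without winding, to the
cone over Jensen's metric \cite{Jen73}, which lies at
$(w^2,w')=(\frac1{2m+3},0)$; see \cite[Section 5]{Chi24a}. The barrier cuts this
point off.

To see which curve to use, consider a solution with a totally geodesic orbit at
$w^2=\rho_*$, where $F(\rho_*)<0$. There $z=\cV[z]=0$, so $z_\rho=F(\rho_*)$, and
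differentiating $\cE[z]=0$ gives $z_{\rho\rho}=2n$. The polynomial in
\eqref{eq:b} is the resulting Taylor polynomial of degree two for
$\rho_*=\frac1{2m+2}$, a value just to the right of the cone. The hypothesis
$m\geq2$ is needed only in the last line of the proof of Lemma
\ref{lem:barrier}.
\end{remark}

\end{document}
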